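\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sh}{\mathfrak{S}}
\newcommand{\htop}{h_{top}}

\begin{document}

\title[Entropy and dimension of shrinking target sets]{A short proof of the entropy and dimension bounds for shrinking target sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hou, Tian and Zhang bounded from below the topological entropy and the Hausdorff dimension of countable intersections of shrinking target sets, for systems with the exponential non-uniform specification property. We give a short proof of their theorem that uses only the definitions. One covering inequality yields the entropy bound and the dimension bounds for both Lipschitz maps and bi-Lipschitz homeomorphisms. No ergodic theory is needed, and no Cantor set or measure is constructed in the phase space. We also derive their upper bounds from a single cover.
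\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a continuous self-map of a compact metric space $(X,d)$. Given radii $\varphi:\N\to(0,\infty)$, centres $\mathcal Z=\{z_n\}_{n\ge0}\subset X$ and an infinite set of times $S\subset\N$, the associated \emph{shrinking target set} is
$$
\Sh(f,\varphi,\mathcal Z,S):=\{x\in X:\ d(f^nx,z_n)<\varphi(n)\text{ for infinitely many }n\in S\}.
$$

The dimension theory of these sets began with the work of Hill and Velani \cite{HV} on expanding rational maps. It now covers many conformal, affine and toral systems; see the survey \cite{HHL}. Lower bounds usually come from a Cantor construction, an energy estimate or the mass transference principle \cite{BV}. For general systems with specification, Zhao and Chen \cite{ZC} computed the entropy in a related problem whose targets are Bowen balls.

Hou, Tian and Zhang \cite{HTZ} treated metric balls in general systems, invertible or not, under an exponential form of specification. Their lower bound \cite[Theorem 1.1]{HTZ} starts from the variational principle and the strongly separated sets of Pfister and Sullivan \cite{PS}. They build a Cantor set and a limit measure on it, estimate the measure of Bowen balls case by case, and apply the variational principle of Feng and Huang \cite{FH}. The bound for homeomorphisms takes a second Cantor set and a second measure.

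In this paper we prove that theorem from the definitions, in Lemma \ref{lem-trace} and Section \ref{sec-lower}. Three changes make this possible.
\begin{enumerate}
\item Exponential tracing achieves any desired accuracy on a segment that has been lengthened at both ends. We apply this to the segments that carry the entropy, as well as to the targets. An ordinary separated set then suffices, and invariant measures are not needed.
\item These segments are placed along one fixed arithmetic progression of times. A visit to a target simply deletes an interval of positions. All the estimates of lengths and remainders reduce to the counting inequality \eqref{eq-count}.
\item A cover of the shrinking target set is pulled back to a product of finite sets. This gives one inequality, Proposition \ref{prop-cover}, of which all three lower bounds are special cases.
\end{enumerate}

Several ingredients are borrowed. Visiting the targets at very sparse times, and the length of orbit spent before and after each visit, are taken from \cite{HTZ}. So is the covering idea behind the upper bounds. Gluing the points of a separated set by specification is classical; see for example \cite{TV,FLP}. Our counting imitates the computation of the dimension of sets defined by digit restrictions \cite[Chapter 1]{BP}. The comparison of metric balls with Bowen balls is also standard \cite{DZG,Fathi}.

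\subsection{Statement of main results}
For each $j\ge1$ fix radii $\varphi_j$, centres $\mathcal Z_j=\{z_j^n\}_{n\ge0}$ and an infinite set $S_j\subset\N$. Write $\ln^+=\max\{\ln,0\}$ and
$$
\Sh:=\bigcap_{j\ge1}\Sh(f,\varphi_j,\mathcal Z_j,S_j),\qquad
\tau_j:=\liminf_{n\in S_j,\ n\to\infty}\frac1n\ln^+\frac1{\varphi_j(n)},\qquad
\tau:=\sup_{j\ge1}\tau_j .
$$

\subsubsection{Lower bounds for topological entropy and Hausdorff dimension}
We use the following assumptions.

(A) $(X,f)$ has the exponential non-uniform specification property with exponent $(\lambda_1,\lambda_2)$ at some scale $\eps_0>0$ (Definition \ref{def-spec}). Here $0<\lambda_1\le\infty$ and $0<\lambda_2<\infty$.

(B1) $f$ is \emph{$L$-Lipschitz}: $d(fx,fy)\le L\,d(x,y)$ for all $x,y\in X$.

(B2) $f$ is \emph{$(L_1,L_2)$-bi-Lipschitz}: it is a homeomorphism, $f^{-1}$ is $L_1$-Lipschitz and $f$ is $L_2$-Lipschitz.

Lipschitz constants are taken larger than $1$, since otherwise $\htop(f,X)=0$.

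\begin{Thm}\label{thm-lower}
Suppose that $f$ is onto and satisfies (A), and that $\tau<\lambda_1$. Put
$$
\theta:=\frac{1-\tau/\lambda_1}{1+\tau/\lambda_2}.
$$
Then $\Sh$ is non-empty and
\begin{equation}\label{eq-ent}
\htop(f,\Sh)\ge\theta\,\htop(f,X).
\end{equation}
Moreover,
\begin{enumerate}
\item[(1)] under (B1),
$$\dim_H\Sh\ge\frac{\theta}{\ln L}\,\htop(f,X);$$
\item[(2)] under (B2),
$$\dim_H\Sh\ge\Big(\frac1{\ln L_1}+\frac{\theta}{\ln L_2}\Big)\htop(f,X).$$
\end{enumerate}
\end{Thm}

\begin{Rem}
For finite $\lambda_1$ we have $\theta=(\lambda_1\lambda_2-\lambda_2\tau)/(\lambda_1\lambda_2+\lambda_1\tau)$. In \cite[Theorem 1.1]{HTZ} the radii are at most $1$, and $\tau$ is replaced by $\overline\tau=\sup_j\limsup_n(-\frac1n\ln\varphi_j(n))$. Since $\tau\le\overline\tau$ and $\theta$ decreases with $\tau$, Theorem \ref{thm-lower} contains that theorem, as well as its variant \cite[Remark 1.2]{HTZ}. The entropy of $X$ may be zero or infinite.
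\end{Rem}

\begin{Rem}
Surjectivity is not listed in \cite[Theorem 1.1]{HTZ}, but Step 2 of the proof there uses it to choose preimages of the centres. Without it the statement is false. Indeed, let $X=\{0,1\}\subset\mathbb R$ and $f\equiv0$. Then (A) holds with $\eps_0=2$ and any finite exponents. For $z_j^n=1$ and $\varphi_j\equiv1/2$ we have $\overline\tau=0$ and $\Sh=\emptyset$.

If $f$ is not onto, the theorem still holds whenever the centres lie in $Y=\bigcap_nf^n(X)$. One applies it to $f|_Y$, which is onto and has the same entropy as $f$ \cite[Corollary 8.6.1]{Walters}. This restriction satisfies (A) at scale $2\eps_0$: precede the given segments by one extra segment, let the gap after it tend to infinity, and take a limit point of the positions reached at the end of that gap.
\end{Rem}

\subsubsection{Upper bounds for topological entropy and Hausdorff dimension}
Here (A) is replaced by a hyperbolicity assumption. The balls below are defined in Section \ref{sec-pre}.

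(C) $f$ is \emph{$(\lambda_1,\lambda_2)$-hyperbolic}: for every $\eps_h>0$ there is $\eps>0$ such that $B_n(x,\eps)\subset B_n(x,\eps_h,\lambda_1,\lambda_2)$ for all $x$ and $n$. We say \emph{$\lambda$-hyperbolic} for $(\infty,\lambda)$-hyperbolic.

For a single target set with $S=\N$, the next result is \cite[Theorem 1.8]{HTZ}. We allow $\tau=\infty$ and read $0\cdot\infty$ as $0$.

\begin{Thm}\label{thm-upper}
Let $f:X\to X$ be continuous.
\begin{enumerate}
\item[(1)] Assume (B1) and put $\Theta:=1/(1+\tau/\ln L)$. Then $\htop(f,\Sh)\le\Theta\,\htop(f,X)$. If $f$ is also $\lambda$-hyperbolic, then
$$\dim_H\Sh\le\frac{\Theta}{\lambda}\,\htop(f,X).$$
\item[(2)] Assume (B2) and put $\Theta:=\max\{1-\tau/\ln L_1,0\}/(1+\tau/\ln L_2)$. Then $\htop(f,\Sh)\le\Theta\,\htop(f,X)$. If $f$ is also $(\lambda_1,\lambda_2)$-hyperbolic, then
$$\dim_H\Sh\le\Big(\frac1{\lambda_1}+\frac{\Theta}{\lambda_2}\Big)\htop(f,X).$$
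\item[(3)] Assume (B2) and $\tau>\ln L_1$. Then $\dim_H\Sh=0$.
\end{enumerate}
\end{Thm}

\subsection{Applications}
When $\ln L_i=\lambda_i$ we have $\Theta=\theta$, so the two theorems give exact values.

\begin{Cor}
Suppose that $f$ satisfies (A) and (C) with the same finite exponent $(\lambda_1,\lambda_2)$ and is $(e^{\lambda_1},e^{\lambda_2})$-bi-Lipschitz. If $\tau<\lambda_1$, then
$$
\htop(f,\Sh)=\theta\,\htop(f,X),\qquad
\dim_H\Sh=\frac{\lambda_1+\lambda_2}{\lambda_1(\lambda_2+\tau)}\,\htop(f,X).
$$
\end{Cor}

Mixing two-sided sofic shifts are examples, with $\lambda_1=\lambda_2=1$. For these, and for applications to hyperbolic sets, expanding maps and toral automorphisms, see \cite[Section 1.2]{HTZ}.

\medskip
\textbf{Outline of the paper.}
Section \ref{sec-pre} contains the definitions and the tracing lemma. Theorem \ref{thm-lower} is proved in Section \ref{sec-lower}, and Theorem \ref{thm-upper} in Section \ref{sec-upper}.

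\section{Preliminaries}\label{sec-pre}

We write $\N=\{0,1,2,\dots\}$, $\#E$ for cardinality and $|U|$ for diameter. The set of times is $\T:=\Z$ if $f$ is invertible, and $\T:=\N$ otherwise. An interval of times or of indices stands for the set of integers that it contains.

\subsection{Topological entropy}
Let $d_n(x,y):=\max_{0\le t<n}d(f^tx,f^ty)$, and let $B_n(x,\eps)$ be the open $d_n$-ball with centre $x$ and radius $\eps$. A set is \emph{$(n,\eps)$-separated} if its distinct points are at $d_n$-distance greater than $\eps$. If $s(X,n,\eps)$ is the largest cardinality of such a set, then
$$
\htop(f,X):=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\ln s(X,n,\eps).
$$

For $Z\subset X$ and $D\ge0$ put
$$
\mathcal M^D_\eps(Z):=\lim_{m\to\infty}\ \inf\Big\{\sum_\nu e^{-Dn_\nu}:\ Z\subset\bigcup_\nu B_{n_\nu}(x_\nu,\eps),\ n_\nu\ge m\Big\},
$$
where the covers are finite or countable. Let $\htop(f,Z,\eps):=\inf\{D:\mathcal M^D_\eps(Z)=0\}$. As $\eps$ decreases to $0$, this number increases to the \emph{Bowen topological entropy} $\htop(f,Z)$. For $Z=X$ the two definitions agree \cite{Bowen}.

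\subsection{Hausdorff dimension}
For $Z\subset X$ and $D>0$ put
$$
\mathcal H^D(Z):=\lim_{\delta\to0}\ \inf\Big\{\sum_\nu|U_\nu|^D:\ Z\subset\bigcup_\nu U_\nu,\ |U_\nu|\le\delta\Big\},
$$
and $\dim_HZ:=\inf\{D>0:\mathcal H^D(Z)=0\}$. The following notion lets us treat the covers for entropy and for dimension together.

\begin{Def}
A set $U\subset X$ is \emph{$\eps$-small} on an interval $J\subset\T$ if $|f^t(U)|\le\eps$ for all $t\in J$.
\end{Def}

\subsection{Exponential specification property}
Let $B_n(x,\eps,\lambda_1,\lambda_2)$ be the set of all $y\in X$ such that
$$
d(f^lx,f^ly)<\eps e^{-\min\{l\lambda_1,\,(n-1-l)\lambda_2\}}\qquad(0\le l<n).
$$
If $\lambda_1=\infty$, the first term of the minimum is omitted.

\begin{Def}[{\cite{HTZ}}]\label{def-spec}
The system has the \emph{exponential non-uniform specification property} with exponent $(\lambda_1,\lambda_2)$ at scale $\eps_0$ if there are positive integers $p(n)=o(n)$ with the following property. For all points $x_1,\dots,x_k$, lengths $n_1,\dots,n_k\ge1$ and times $t_1,\dots,t_k$ with $t_1=0$ and $t_{i+1}\ge t_i+n_i+p(n_i)$, there is $z\in X$ such that
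$$
f^{t_i}z\in B_{n_i}(x_i,\eps_0,\lambda_1,\lambda_2)\qquad(1\le i\le k).
$$
\end{Def}

A \emph{request} is a quadruple $(y,t,n,u)$ with $y\in X$, $t\in\T$, $n\ge1$ an integer and $u>0$. A point $x$ \emph{fulfils} it if
$$
d(f^{t+l}x,f^ly)\le\eps_0e^{-u}\qquad(0\le l<n).
$$
The \emph{window} of the request is the interval
\begin{equation}\label{eq-window}
[\,t-K,\ t-K+\ell+p(\ell)\,),\qquad\text{where }K:=\lceil u/\lambda_1\rceil,\quad \ell:=K+n+\lceil u/\lambda_2\rceil .
\end{equation}

\begin{Lem}\label{lem-trace}
Suppose that $f$ is onto and satisfies (A). If the windows of a family of requests are pairwise disjoint and contained in $\T$, then some point fulfils all of the requests.
\end{Lem}

\begin{proof}
Each request defines a closed set, so by compactness we may assume that the family is finite. For each request choose $y'$ with $f^Ky'=y$. The windows are disjoint, so (A) provides an orbit that traces each $y'$ for $\ell$ steps, starting at the left end of the corresponding window. More precisely, if $t_0$ is the left end of the first window, we take the point $z$ given by (A) and choose $x$ with $f^{t_0}x=z$.

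For $0\le l<n$, the time $t+l$ is at least $u/\lambda_1$ steps after the first step of the traced segment, and at least $u/\lambda_2$ steps before its last step. Hence $d(f^{t+l}x,f^{K+l}y')\le\eps_0e^{-u}$.
\end{proof}

\section{Lower bounds}\label{sec-lower}

Throughout this section the hypotheses of Theorem \ref{thm-lower} are in force.

\subsection{A covering inequality}

\begin{Prop}\label{prop-cover}
Let $0<\kappa<\theta$, and let $h=0$ or $0<h<\htop(f,X)$. Then $\Sh\ne\emptyset$, and there are $\eps,c>0$ with the following property. If countably many sets $U_\nu$ cover $\Sh$, and $U_\nu$ is $\eps$-small on $[-a_\nu,b_\nu)$, then
\begin{equation}\label{eq-cover}
\sum_\nu e^{-h(a_\nu+\kappa b_\nu)}\ge c .
\end{equation}
Here $a_\nu,b_\nu\ge0$ are real numbers, and $a_\nu=0$ unless $f$ is invertible.
\end{Prop}

\begin{proof}
\noindent\textbf{Step 1: the alphabet.}
Choose $\eps=\eps_0e^{-u}$, $u>0$, so small that
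$$\limsup_{n\to\infty}\frac1n\ln s(X,n,3\eps)>h$$
(any $u>0$ will do if $h=0$). For this $u$, the window of a request $(y,t,n,u)$ has length $N=n+o(n)$. We can therefore fix $n$, and with it $N$, and an $(n,3\eps)$-separated set $E$ such that
$$\#E\ge e^{hN}.$$

Call $[iN,(i+1)N)$ the $i$-th \emph{slot}. For $y\in E$ and $i\in\T$, the window of the request
$$R_i(y):=(y,\ iN+\lceil u/\lambda_1\rceil,\ n,\ u)$$
is exactly the $i$-th slot. By the triangle inequality:
\begin{equation}\label{eq-sep}
\begin{gathered}
\text{if $x$ fulfils $R_i(y)$, $x'$ fulfils $R_i(y')$ and $y\ne y'$,}\\
\text{then $d(f^tx,f^tx')>\eps$ for some $t$ in the $i$-th slot.}
\end{gathered}
\end{equation}

\medskip
\noindent\textbf{Step 2: the targets.}
Fix $\sigma>\tau$ with $\kappa<(1-\sigma/\lambda_1)/(1+\sigma/\lambda_2)$. For each $j$, infinitely many $s\in S_j$ satisfy $\eps_0e^{-\sigma s}<\varphi_j(s)$. For such an $s$, every point $x$ that fulfils the request
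$$Q_j(s):=(z_j^s,\ s,\ 1,\ \sigma s)$$
satisfies $d(f^sx,z_j^s)<\varphi_j(s)$. By \eqref{eq-window}, the window of $Q_j(s)$ runs from $(1-\sigma/\lambda_1)s+O(1)$ to $(1+\sigma/\lambda_2)s+o(s)$. So the indices of the slots that meet it form an interval $[\alpha,\beta)$ with integer ends, where
$$
\beta\to\infty,\qquad \frac\alpha\beta\to\frac{1-\sigma/\lambda_1}{1+\sigma/\lambda_2}>\kappa\qquad\text{as }s\to\infty .
$$

Let $j_1,j_2,\dots$ be a sequence in which every positive integer occurs infinitely often, and let $\beta_0:=0$. Choose successively $s_k\in S_{j_k}$ as above, so large that its interval $[\alpha_k,\beta_k)$ satisfies
$$\alpha_k-\beta_{k-1}\ge\kappa\beta_k .$$
Then $0<\alpha_1<\beta_1<\alpha_2<\cdots$, and in particular the $s_k$ are distinct. Let $I:=\T\setminus\bigcup_k[\alpha_k,\beta_k)$ index the remaining slots. We claim that
\begin{equation}\label{eq-count}
\#(I\cap[0,q))\ge\kappa q\qquad\text{for all }q\in\N .
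\end{equation}
Indeed, since $0<\kappa<1$, the left side minus the right side increases on $[\beta_{k-1},\alpha_k]$ and decreases on $[\alpha_k,\beta_k]$. It vanishes at $q=0$, and at $q=\beta_k$ it is at least $\alpha_k-\beta_{k-1}-\kappa\beta_k\ge0$.

\medskip
\noindent\textbf{Step 3: pulling back a cover.}
Let $\omega\in E^I$. The requests $R_i(\omega_i)$, $i\in I$, and $Q_{j_k}(s_k)$, $k\ge1$, have disjoint windows in $\T$. By Lemma \ref{lem-trace} we can choose a point $\pi(\omega)$ that fulfils them all. By Step 2 it lies in $\Sh$, so $\Sh\ne\emptyset$.

Suppose that $U$ is $\eps$-small on $[-a,b)$. By \eqref{eq-sep}, all $\omega\in\pi^{-1}(U)$ have the same coordinate $\omega_i$ for each $i\in I$ with $-\lfloor a/N\rfloor\le i<\lfloor b/N\rfloor$. The set $I$ contains every negative element of $\T$. So by \eqref{eq-count} the number of these $i$ is at least
$$\lfloor a/N\rfloor+\kappa\lfloor b/N\rfloor\ge\frac{a+\kappa b}{N}-2 .$$
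Give $E^I$ the uniform product probability measure. Since $\#E\ge e^{hN}$, the set $\pi^{-1}(U)$ lies in a cylinder of measure at most $e^{2hN}e^{-h(a+\kappa b)}$. The cylinders obtained in this way from the sets $U_\nu$ cover $E^I$, so their measures sum to at least $1$. This is \eqref{eq-cover} with $c=e^{-2hN}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-lower}}
Proposition \ref{prop-cover} with $h=0$ shows that $\Sh\ne\emptyset$. For the bounds we may assume that $\htop(f,X)>0$. Fix $0<h<\htop(f,X)$ and $0<\kappa<\theta$, and take $\eps$ and $c$ from the proposition.

The ball $B_m(x,\eps/2)$ is $\eps$-small on $[0,m)$. So \eqref{eq-cover} gives $\mathcal M^{\kappa h}_{\eps/2}(\Sh)\ge c$, and hence $\htop(f,\Sh)\ge\kappa h$.

Under (B2), a set of diameter at most $r\in(0,\eps)$ is $\eps$-small on $[-a,b)$ with
$$
a=\frac{\ln(\eps/r)}{\ln L_1},\qquad b=\frac{\ln(\eps/r)}{\ln L_2}.
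$$
For these values,
$$
e^{-h(a+\kappa b)}=(r/\eps)^D,\qquad\text{where }D:=\Big(\frac1{\ln L_1}+\frac\kappa{\ln L_2}\Big)h .
$$
Thus $\sum_\nu r_\nu^D\ge c\eps^D$ whenever the sets $U_\nu$ cover $\Sh$ and $|U_\nu|<r_\nu<\eps$. We can make $\sum_\nu(r_\nu^D-|U_\nu|^D)$ as small as we like, so $\mathcal H^D(\Sh)\ge c\eps^D$ and $\dim_H\Sh\ge D$. Under (B1) the same holds with $a=0$, $b=\ln(\eps/r)/\ln L$ and $D=\kappa h/\ln L$.

Letting $\kappa\to\theta$ and $h\to\htop(f,X)$ proves \eqref{eq-ent}, (1) and (2). \qed

\section{Upper bounds}\label{sec-upper}

We now prove Theorem \ref{thm-upper}. Put $T_j(s):=\{x:d(f^sx,z_j^s)<\varphi_j(s)\}$. For all $j$ and $s_0$,
\begin{equation}\label{eq-tail}
\Sh\subset\bigcup_{s\in S_j,\ s\ge s_0}T_j(s).
\end{equation}

\noindent\textbf{Proof of items (1) and (2).}
In item (1) read $L_2=L$, $\lambda_2=\lambda$ and $L_1=\lambda_1=\infty$. No negative time will then occur.

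Fix $\eps>0$ and let $H_\eps:=\limsup_n\frac1n\ln s(X,n,\eps/2)$. This number is finite by compactness, and it is at most $\htop(f,X)$. Fix $H>H_\eps$. The closed $d_n$-balls of radius $\eps/2$ about a maximal $(n,\eps/2)$-separated set cover $X$. Applying $f^{\lfloor a\rfloor}$ to such a cover, we see that $X$ is a union of $O(e^{H(a+b)})$ sets that are $\eps$-small on $[-a,b)$. Here $a\ge0$ and $b>0$, with $a=0$ in item (1).

If $\tau=0$, take $\sigma=0$ and $j=1$. Otherwise take $0<\sigma<\min\{\tau,\ln L_1\}$ and $j$ with $\tau_j>\sigma$. Put $\gamma_i:=\sigma/\ln L_i$. The Lipschitz bounds give
$$
|f^t(T_j(s))|\le2\varphi_j(s)e^{\sigma s}\qquad\text{for }t\in[(1-\gamma_1)s,(1+\gamma_2)s).
$$
So for all large $s\in S_j$ the set $T_j(s)$ is $\eps$-small on this interval, which is empty if $\sigma=0$. Let $\rho\ge0$, with $\rho=0$ in item (1). Intersect $T_j(s)$ with the cover of $X$ for the interval $[-\rho s,(1-\gamma_1)s)$. We find that
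\begin{equation}\label{eq-pieces}
\begin{gathered}
T_j(s)\text{ is a union of }O(e^{H(\rho+1-\gamma_1)s})\text{ sets,}\\
\text{each $\eps$-small on }[-\rho s,(1+\gamma_2)s).
\end{gathered}
\end{equation}

For the entropy take $\rho=0$. Each set in \eqref{eq-pieces} lies in a ball $B_n(x,2\eps)$ with $n=\lceil(1+\gamma_2)s\rceil$. The series $\sum_se^{H(1-\gamma_1)s-D(1+\gamma_2)s}$ converges when $D>H(1-\gamma_1)/(1+\gamma_2)$. So \eqref{eq-tail} gives
$$\htop(f,\Sh,2\eps)\le\frac{1-\gamma_1}{1+\gamma_2}\,H .$$

For the dimension, let $\eps$ be smaller than the number that (C) assigns to $\eps_h=1$, and take $\rho=(1+\gamma_2)\lambda_2/\lambda_1$. Apply (C) to the orbit segments over $[-\rho s,(1+\gamma_2)s)$ and evaluate at time $0$. This shows that each set in \eqref{eq-pieces} has diameter $O(e^{-\lambda_2(1+\gamma_2)s})$. Summing over $s$ as before,
$$
\dim_H\Sh\le\frac{\rho+1-\gamma_1}{\lambda_2(1+\gamma_2)}\,H=\Big(\frac1{\lambda_1}+\frac1{\lambda_2}\cdot\frac{1-\gamma_1}{1+\gamma_2}\Big)H .
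$$

Now let $\sigma\to\min\{\tau,\ln L_1\}$, so that $(1-\gamma_1)/(1+\gamma_2)\to\Theta$. Then let $H\to H_\eps$, and finally $\eps\to0$. This gives the stated bounds.

\medskip
\noindent\textbf{Proof of item (3).}
Choose $j$ with $\tau_j>\ln L_1$. Then $|T_j(s)|\le2L_1^s\varphi_j(s)$ decays exponentially along $S_j$. By \eqref{eq-tail}, $\mathcal H^D(\Sh)=0$ for every $D>0$. \qed

\begin{thebibliography}{99}

\bibitem{BV} V. Beresnevich and S. Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. (2) \textbf{164} (2006), 971--992.

\bibitem{BP} C. J. Bishop and Y. Peres, \emph{Fractals in Probability and Analysis}, Cambridge University Press, 2017.

\bibitem{Bowen} R. Bowen, \emph{Topological entropy for noncompact sets}, Trans. Amer. Math. Soc. \textbf{184} (1973), 125--136.

\bibitem{DZG} X. Dai, Z. Zhou and X. Geng, \emph{Some relations between Hausdorff-dimensions and entropies}, Sci. China Ser. A \textbf{41} (1998), 1068--1075.

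\bibitem{FLP} A.-H. Fan, L. Liao and J. Peyri\`ere, \emph{Generic points in systems of specification and Banach valued Birkhoff ergodic average}, arXiv:0802.3434.

\bibitem{Fathi} A. Fathi, \emph{Expansiveness, hyperbolicity and Hausdorff dimension}, Comm. Math. Phys. \textbf{126} (1989), 249--262.

\bibitem{FH} D.-J. Feng and W. Huang, \emph{Variational principles for topological entropies of subsets}, J. Funct. Anal. \textbf{263} (2012), 2228--2254.

\bibitem{HV} R. Hill and S. Velani, \emph{The ergodic theory of shrinking targets}, Invent. Math. \textbf{119} (1995), 175--198.

\bibitem{HTZ} X. Hou, X. Tian and Y. Zhang, \emph{Topological entropy and Hausdorff dimension of shrinking target sets}, arXiv:2410.20473.

\bibitem{HHL} Z.-N. Hu, J.-J. Huang and B. Li, \emph{Shrinking targets versus recurrence: a survey on the Hausdorff dimension theory}, arXiv:2610.19546.

\bibitem{PS} C.-E. Pfister and W. G. Sullivan, \emph{Large deviations estimates for dynamical systems without the specification property. Application to the $\beta$-shifts}, Nonlinearity \textbf{18} (2005), 237--261.

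\bibitem{TV} F. Takens and E. Verbitskiy, \emph{On the variational principle for the topological entropy of certain non-compact sets}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 317--348.

\bibitem{Walters} P. Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Mathematics 79, Springer, 1982.

\bibitem{ZC} C. Zhao and E. Chen, \emph{On the topological entropy of the set with a special shadowing time}, arXiv:1803.08352.

\end{thebibliography}

\end{document}
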